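\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\mbif}{\mu_{\mathrm{bif}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Critical points of the multipliers: the second term]{The second term in the equidistribution of critical points of the multipliers in the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

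\begin{document}
\begin{abstract}
Firsova and Gorbovickis proved that the normalized counting measures $\nu_n$ of the critical points of period $n$ multipliers in the family $z^2+c$ converge to the equilibrium measure $\mbif$ of the Mandelbrot set $\M$. We find the exact speed of this convergence and the leading term of the error: on $C^2$ test functions,
$\nu_n=\mbif-\frac{\log n}{4\pi n}\Delta\mathbf 1_\M+o\big(\frac{\log n}{n}\big)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f_c(z)=z^2+c$, $c\in\bbC$. The multiplier of a periodic orbit of period $n$ is a multivalued algebraic function of $c$, and the zeros of its derivative are called \textit{critical points of period $n$ multipliers}. They are of interest because the corresponding critical values limit the analytic continuation of the uniformizations of hyperbolic components.

Let $\nu_n$ be the probability measure equally distributed on these points, counted with multiplicities, and let $\mbif$ be the equilibrium measure of the Mandelbrot set $\M$. Firsova and Gorbovickis \cite[Theorem~A]{FG1} proved that $\nu_n\to\mbif$ weakly. Our main result gives the next term of the asymptotics. Throughout, $\Delta=\partial_x^2+\partial_y^2$ and $m$ is the area measure.

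\begin{thmx}\label{thmA}
For every $\varphi\in C^2(\bbC)$, as $n\to\infty$,
$$
\int\varphi\,d\nu_n=\int\varphi\,d\mbif-\frac{\log n}{4\pi n}\int_\M\Delta\varphi\,dm+o\Big(\frac{\log n}{n}\Big).
$$
The error term is uniform over $\|\varphi\|_{C^2}\le1$.
\end{thmx}

For example,
$$
\lim_{n\to\infty}\frac{n}{\log n}\Big(\int|c|^2\,d\mbif-\int|c|^2\,d\nu_n\Big)=\frac{m(\M)}{\pi}.
$$
In particular, the distance from $\nu_n$ to $\mbif$ in the norm dual to $C^2$ has the exact order $(\log n)/n$. We assume neither that hyperbolicity is dense, nor that $\partial\M$ has zero area. Theorem~\ref{thmA} is a special case of Theorem~\ref{main_thm} below.

As far as we know, no rate of convergence was previously known for $\nu_n$. The sequel \cite{FG2} to \cite{FG1} studies the accumulation set of the critical points and shows that it contains all of $\M$. For centers of hyperbolic components the convergence to $\mbif$ is exponentially fast \cite{FRL,GV,GOV}, in contrast with Theorem~\ref{thmA}. Equidistribution of parameters with a prescribed, possibly growing, multiplier was proved by Buff and Gauthier \cite{BG} and recently extended to all degrees by Okuyama \cite{Ok}.

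The proof in \cite{FG1} computes the limiting potential outside $\M$ and concludes by a lemma of \cite{BG}: a subharmonic function that equals the Green's function $G$ of $\M$ outside $\M$ equals $G$ everywhere. The second term in Theorem~\ref{thmA} comes from $\M$ itself. Its source is that the logarithmic derivative of a typical multiplier has size $n$ outside $\M$, but only about $\sqrt n$ on $\M$. The main difficulty is to show that the few nearly constant multipliers contribute nothing at this order. For that we prove that $\partial\M$ is nowhere flat at any scale (Proposition~\ref{nonflat_prop}). This also gives our second result, a quantitative counterpart of the Buff--Gauthier lemma.

\begin{thmx}\label{thmB}
There exists $\beta>0$ with the following property. Let $0<\delta\le1$ and let $\nu$ be a compactly supported probability measure whose potential $U(c)=\int\log|c-x|\,d\nu(x)$ satisfies $U\le\delta$ on $\M$. Then for every disk $D$,
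$$
\int_D|U-G|\,dm\le C\delta^\beta,
$$
where $C$ depends only on $D$.
\end{thmx}

The paper is organized as follows. Section~\ref{statement_sec} contains the definitions and the general statements. In Section~\ref{algebraic_sec} we express the relevant potentials as averages over periodic orbits. In Section~\ref{proof_sec} we deduce the general statements from Theorem~\ref{thmB} and two lemmas. Theorem~\ref{thmB} is proved in Section~\ref{green_sec}. The first lemma, which describes typical periodic orbits uniformly in the parameter, is proved in Section~\ref{typical_sec}. The second, on the convergence of the rescaled potentials, is proved in Section~\ref{convergence_sec}.

\section{Statement of results}\label{statement_sec}

For $n\ge3$, let $\mathrm{Per}_n\subset\bbC^2$ be the closure of the set of pairs $(c,z)$ such that $z$ has exact period $n$ under $f_c$. Let $\mathcal C_n=\mathrm{Per}_n/\bbZ_n$ be the corresponding curve of pairs $(c,\mathcal O)$, where $\mathcal O$ is a periodic orbit. We write $\pi(c,\mathcal O)=c$, $\rho(c,\mathcal O)=(f_c^n)'(z)$ for $z\in\mathcal O$, and $\sigma=d\rho/dc$. We use the following facts (see \cite{Mi} and \cite[Sections 2, 3, 6]{FG1}).
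\begin{itemize}
\item The curve $\mathcal C_n$ is smooth, the maps $\pi,\rho\colon\mathcal C_n\to\bbC$ are holomorphic and proper, and $\pi$ has degree $N\sim2^n/n$.
\item The zeros of $1-\rho$ are simple and lie over $\M$. They are the ramification points of $\pi$, all of which are simple, and at most $n^22^{n/2}$ further points, called \textit{satellite}.
\item The function $\sigma$ has simple poles at the ramification points of $\pi$ and no other poles.
\end{itemize}

For $s\in\bbC$, let $\nu_{s,n}$ be the image under $\pi$ of the probability measure equally distributed on the solutions of $\sigma=s$, counted with multiplicities. Thus $\nu_n=\nu_{0,n}$.

\begin{theorem}\label{main_thm}
Let $1<b<2$. As $n\to\infty$, uniformly over $|s|\le b^n$ and $\|\varphi\|_{C^2}\le1$,
$$
\int\varphi\,d\nu_{s,n}=\int\varphi\,d\mbif-\frac{\log n}{4\pi n}\int_\M\Delta\varphi\,dm+o\Big(\frac{\log n}{n}\Big).
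$$
\end{theorem}

All these measures are supported in a fixed disk (Lemma~\ref{tau_lemma}), so Theorem~\ref{thmA} follows. The general form \cite[Theorem~2.5]{FG1} of the result of Firsova and Gorbovickis says that $\nu_{s_n,n}\to\mbif$ whenever $\limsup\frac1n\log|s_n|\le\log2$. We obtain a rate in this entire range.

\begin{theorem}\label{range_thm}
There is $C>0$ such that for all $n\ge3$, $|s|\le3^n$ and $\|\varphi\|_{C^2}\le1$,
$$
\Big|\int\varphi\,d(\nu_{s,n}-\mbif)\Big|\le C\Big(n^{-1/3}+\frac1n\log^+\frac{|s|}{2^n}\Big)^\beta,
$$
where $\beta$ is the same as in Theorem~\ref{thmB}.
\end{theorem}

We denote by $J_c$ the Julia set of $f_c$, by $G_c$ its Green's function, and by $\mu_c=\Delta G_c/2\pi$ its measure of maximal entropy. Then $G(c)=G_c(c)$ and $\mbif=\Delta G/2\pi$. The Lyapunov exponent of $\mu_c$ is
$$
L(c)=\log2+\tfrac12G(c).
$$
For a disk $D=D(a,r)$ we write $tD=D(a,tr)$, and $\langle W\rangle_D$ is the mean of $W$ over $D$ with respect to area. The letters $C$ and $\kappa$ denote large and small positive constants, independent of $n$ and $s$, that may change from line to line.

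\section{Potentials as averages over periodic orbits}\label{algebraic_sec}

For a function $F$ on $\mathcal C_n$, let $\E F(c)=\frac1N\sum_{\mathcal O}F(c,\mathcal O)$ be its average over the fiber $\pi^{-1}(c)$, with multiplicities. Fix $|s|\le3^n$ and set
$$
\tau=(1-\rho)(\sigma-s),\qquad \ell=\log|\tau|-2\log^+|\rho|.
$$
The function $\tau$ is holomorphic on $\mathcal C_n$. Its zero divisor consists of the solutions of $\sigma=s$ and the satellite points.

\begin{lemma}\label{tau_lemma}
There are absolute constants $R>3$ and $C_0>1$ such that $|\tau|\ge1$ when $|c|\ge R$, and $|\rho|,|\tau|\le C_0^n$ when $|c|\le4R$. Moreover, $|\rho|\sim|4c|^{n/2}$ and $|\tau|\sim\frac n24^n|c|^{n-1}$ as $c\to\infty$.
\end{lemma}
\begin{proof}
Along an orbit $(z_i)$ we have $\rho=\prod2z_i$ and $z_{i+1}'=2z_iz_i'+1$, where the prime stands for $d/dc$. For large $c$ we have $|z_i|=|c|^{1/2}+O(1)$, hence $\max|z_i'|=O(|c|^{-1/2})$ and
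$$
\frac\sigma\rho=\sum_i\frac{z_i'}{z_i}=\sum_i\frac{z_{i+1}'-1}{2(z_{i+1}-c)}=\frac n{2c}\big(1+O(|c|^{-1/2})\big),
$$
uniformly in $n$. This gives the asymptotics, and also $|\rho|,|\sigma|\ge4^n$ for $|c|\ge R$ if $R$ is large. For $|c|\le4R$ the points $z_i$ are bounded, and $n$ steps of the recursion give $|(1-\rho)z_i'|\le C^n$. The upper bounds follow.
\end{proof}

From now on, $\DD=\overline{D(0,2R)}$. Gauthier, Okuyama and Vigny \cite[Theorem~3.1 with $r=1$]{GOV} proved that, locally uniformly in $c$,
\begin{equation}\label{GOV_eq}
\tfrac1n\,\E\log^+|\rho|=L+O(n^22^{-n}).
\end{equation}

By Lemma~\ref{tau_lemma}, the product of $\tau$ over the fiber $\pi^{-1}(c)$ is a polynomial in $c$ of degree $(n-1)N$, whose leading coefficient has modulus $(\frac n24^n)^N$. Let $V$ be the potential of the probability measure equally distributed on its zeros. Then $(n-1)V=\E\log|\tau|-\log(\frac n24^n)$, so \eqref{GOV_eq} gives
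\begin{equation}\label{potential_eq}
(n-1)(V-G)=\E\ell-\log n+O(1)\qquad\text{on }\DD.
\end{equation}
This measure differs from $\nu_{s,n}$ by $O(n^22^{-n/2})$ in total variation. Hence, if $\varphi$ is supported in $\DD$ and $\|\varphi\|_{C^2}\le C$, then
\begin{equation}\label{test_eq}
\int\varphi\,d(\nu_{s,n}-\mbif)=\frac1{2\pi}\int_\DD(V-G)\,\Delta\varphi\,dm+O(n^22^{-n/2}).
\end{equation}

\section{Proofs of Theorems~\ref{main_thm} and~\ref{range_thm}}\label{proof_sec}

Here we prove both theorems, assuming Theorem~\ref{thmB} and the next two lemmas.

\begin{definition}
Let $0<\delta<1/4$ and $K\in\bbN$. An orbit of $f_c$ of exact period $n$ is \textit{$(\delta,K)$-typical} if its multiplier, as a function of the parameter, satisfies at $c$
\begin{enumerate}
\item[(T1)] $\big|\log|\rho|-nL(c)\big|\le n^{1/2+\delta}$;
\item[(T2)] $|\sigma/\rho|\le n^K$;
\item[(T3)] $\max_{1\le j\le K}|(\log\rho)^{(j)}|\ge n^{1/2-\delta}$.
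\end{enumerate}
\end{definition}

\begin{lemma}\label{typical_lemma}
For every $A\ge1$ and $0<\delta<1/4$ there is $K$ such that for all sufficiently large $n$ and all $|c|\le4R$, the map $f_c$ has at least $(1-n^{-A})N$ orbits that are $(\delta,K)$-typical.
\end{lemma}

\begin{lemma}\label{convergence_lemma}
Let $1<b<2$ and let $s=s_n$ be any sequence with $|s_n|\le b^n$. Then $\E\ell/\log n\to1-\frac12\mathbf 1_\M$ in $L^1(\DD)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Multiplying $\varphi$ by a fixed cutoff function equal to $1$ on $D(0,R)$, we may assume that it is supported in $\DD$. By \eqref{potential_eq} and Lemma~\ref{convergence_lemma},
$$
\frac{n}{\log n}(V-G)\to-\frac12\mathbf 1_\M\qquad\text{in }L^1(\DD)
$$
for every sequence $|s_n|\le b^n$. It remains to apply \eqref{test_eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range_thm}]
Put $t=n^{-1/3}+\frac1n\log^+(|s|/2^n)$. We may assume that $t$ is small. Apply Lemma~\ref{typical_lemma} with $A=1$ and $\delta=1/6$. Over $\M$, typical orbits satisfy $\ell\le\log2+\log(n^K+|s/\rho|)\le Cnt$, and all orbits satisfy $\ell\le Cn$. By \eqref{potential_eq}, $V\le Ct$ on $\M$. Now use Theorem~\ref{thmB}, the same cutoff and \eqref{test_eq}.
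\end{proof}

\section{The Green's function near the Mandelbrot set}\label{green_sec}

Recall that $G=\log|\Phi|$ outside $\M$, where $\Phi$ maps $\bbC\setminus\M$ conformally onto $\{|\zeta|>1\}$. By the Koebe distortion theorems, on bounded sets we have
\begin{equation}\label{koebe_eq}
|\Phi'|\asymp|\nabla G|\asymp\frac{G}{\dist(\cdot,\M)}\ \text{ outside }\M,\qquad |G(c)-G(c')|\le C|c-c'|^{1/2}.
\end{equation}
We also use the weak Harnack inequality: if $W\ge0$ is superharmonic in $D(a,r)$, then
\begin{equation}\label{harnack_eq}
\langle W^2\rangle_{D(a,r/2)}^{1/2}\le\frac{C\,W(c)}{1-|c-a|/r}\qquad\text{for all }c\in D(a,r),
\end{equation}
with an absolute constant $C$. This is standard for $|c-a|\le r/2$, and follows for the other $c$ by comparison with $\log(r/|c-a|)$.

\subsection{Absence of flat points}

The next proposition would be trivial with $\gamma=0$, and it fails for the Green's function of a disk. The rescaling in its proof is of Zalcman type; compare \cite{Kw}.

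\begin{proposition}\label{nonflat_prop}
There are $\gamma,\kappa_1\in(0,1)$ such that if the maximum of $G$ on $\overline{D(a,r)}$ equals $\varepsilon\in(0,1/2]$, then $G\le2\varepsilon$ on $D(a,(1+\kappa_1\varepsilon^{1-\gamma})r)$.
\end{proposition}
\begin{proof}
The function $\Lambda(t)=\max_{|c-a|=e^t}G(c)$ is convex and nondecreasing, and its right derivative satisfies $\Lambda'\le1$. We claim that there is $k\ge2$, independent of $a$, such that
\begin{equation}\label{slope_eq}
0<k^2\Lambda(t_0)=\Lambda(t_1)\le1\quad\Longrightarrow\quad\Lambda'(t_1)\ge(1+1/k)\Lambda'(t_0).
\end{equation}
Iterating \eqref{slope_eq} gives $\Lambda'\le C\Lambda^\gamma$ wherever $0<\Lambda\le1$, with $\gamma=\log(1+1/k)/\log k^2$. So $\Lambda$ needs time at least $\kappa\varepsilon^{1-\gamma}$ to grow from $\varepsilon$ to $2\varepsilon$, which proves the proposition.

Suppose that \eqref{slope_eq} fails for every $k$, for some $a,t_0,t_1$ depending on $k$. Then $p=\Lambda'(t_0)>0$, and $p\le\Lambda'\le(1+1/k)p$ on $[t_0,t_1]$. Let $\varepsilon_k=k\Lambda(t_0)\le1/k$ and choose $t_*$ with $\Lambda(t_*)=\varepsilon_k$. The function
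$$
x\mapsto\varepsilon_k^{-1}\Lambda\big(t_*+(x-1)\varepsilon_k/p\big)
$$
is nonnegative and nondecreasing, equals $1$ at $x=1$, and has slope in $[1,1+1/k]$ while its value is in $[1/k,k]$. Hence it tends to $\max(x,0)$ locally uniformly as $k\to\infty$.

Choose $a'$ with $|a'-a|=e^{t_*}$ and $G(a')=\varepsilon_k$, and consider the entire functions
$$
c_k(\zeta)=a+(a'-a)\exp\big((\zeta-1)\varepsilon_k/p\big).
$$
Locally uniformly in $\zeta$,
$$
G(c_k(\zeta))\le\varepsilon_k\big(\max(\Re\zeta,0)+o(1)\big),\qquad G(c_k(1))=\varepsilon_k.
$$
Thus a subsequence of $(c_k)$ converges to an entire function with values in $\M$, that is, to a constant $c_\infty$. Since $c_k(1)\notin\M$, we have $c_\infty\in\partial\M$.

Choose $j=j(k)$ with $2^j\varepsilon_k\in[1,2)$ and put $Z_k(\zeta)=f^j_{c_k(\zeta)}(c_k(\zeta))$. Since $G_{c_k}(Z_k)=2^jG(c_k)$, the functions $Z_k$ are locally bounded. Along a subsequence, $2^j\varepsilon_k\to\lambda\in[1,2]$ and $Z_k$ converges to an entire function $Z$ with
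$$
G_{c_\infty}(Z(\zeta))\le\lambda\max(\Re\zeta,0).
$$
Equality holds at $\zeta=1$, hence everywhere, by the maximum principle in the right half-plane.

So $Z$ is nonconstant, and the preimage under $Z$ of the filled Julia set of $f_{c_\infty}$ is the closed left half-plane. Looking near a noncritical point of $Z$ on the imaginary axis, we see that the filled Julia set has interior points and that a relatively open subset of $J_{c_\infty}$ is an analytic arc. If a nonempty relatively open subset of the Julia set of a rational map lies on a smooth curve, then the Julia set lies on a circle of the Riemann sphere. This extension of a theorem of Fatou is stated after Corollary~1 in \cite{ES}. As there is a bounded Fatou component, $J_{c_\infty}$ is a full round circle. It is centered at $0$ by symmetry, and its image is centered at $c_\infty$. Therefore $c_\infty=0\notin\partial\M$, a contradiction.
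\end{proof}

We apply the proposition in the following setting. Let $\varepsilon$ be small and $G(a)<\varepsilon/2$. Let $r$ be the radius for which the maximum of $G$ on $\overline{D(a,r)}$ is $\varepsilon$, let $a'\in\partial D(a,r)$ be a point where it is attained, and let $\eta=\kappa_1\varepsilon^{1-\gamma}$. By Proposition~\ref{nonflat_prop} and \eqref{koebe_eq},
\begin{equation}\label{exit_eq}
\begin{gathered}
G\le2\varepsilon\ \text{ on }D(a,(1+\eta)r),\qquad G\ge\varepsilon/2\ \text{ on }D(a',\varepsilon^4),\\
\kappa\varepsilon^2\le r\le C,\qquad \varepsilon^4\le C\varepsilon\,\eta r.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thmB}}

We may assume that $D\supset\DD$. Since $U-G$ vanishes at infinity, the maximum principle shows that $W=G+\delta-U$ is nonnegative. The function $W\circ\Phi^{-1}$ is superharmonic in $\{1<|\zeta|\le\infty\}$ and equals $\delta$ at infinity. Hence its mean over each circle centered at $0$ is at most $\delta$. Put $\varepsilon=\varepsilon_0\delta^{1/11}$, with a small constant $\varepsilon_0$. As $|\Phi'|\ge\kappa G$ on $D\setminus\M$, we obtain
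\begin{equation}\label{outside_eq}
\int_{D\cap\{G\ge\varepsilon/2\}}W\,dm\le C\delta\varepsilon^{-2}\le C\varepsilon^9.
\end{equation}

Now let $G(a)<\varepsilon/2$, and take $r,a',\eta$ as in \eqref{exit_eq}. By \eqref{outside_eq}, $W\le C\varepsilon$ at some point of $D(a',\varepsilon^4)$. The function $2\varepsilon+\delta-U$ is nonnegative and superharmonic in $D(a,(1+\eta)r)$, and it is at most $C\varepsilon$ at that point. So \eqref{harnack_eq} gives
$$
\langle|U-G|\rangle_{D(a,r/2)}\le C\varepsilon/\eta\le C\varepsilon^\gamma.
$$
By the Vitali covering lemma, $\{G<\varepsilon/2\}$ is covered by such disks with bounded total area. Together with \eqref{outside_eq}, this proves the theorem with $\beta=\gamma/11$.\qed

\section{Multipliers of typical periodic orbits}\label{typical_sec}

In this section we prove Lemma~\ref{typical_lemma}. The main point is (T3). We group most periodic points into discrete cubes, on which the derivatives of $\log\rho$ behave as a sum of independent random vectors. We write $f=f_c$, $\mu=\mu_c$, $x_i=f^i(x)$ and $P_l=\{f(0),\dots,f^l(0)\}$.

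\subsection{Estimates for the measure of maximal entropy}

All constants in this subsection are uniform over $|c|\le4R$. The functions $G_c$ are uniformly H\"older continuous (see \cite[Section~VIII.3]{CG}), so for some $\alpha\in(0,1]$,
\begin{equation}\label{holder_eq}
\mu(D(z,t))\le Ct^\alpha\qquad\text{for all }z\in\bbC,\ t>0.
\end{equation}
Let $\cL\chi(y)=\frac12\sum_{f(x)=y}\chi(x)$. If $x$ has distribution $\mu$, then $x_n,x_{n-1},\dots,x_0$ is a Markov chain with transition operator $\cL$.

\begin{proposition}\label{measure_prop}
\textup{(a)} For $\chi\in C^2$ with compact support,
$$\|\cL^n\chi-\mu(\chi)\|_{L^1(\mu)}\le C2^{-n}\|\Delta\chi\|_{L^1(m)}.$$

\textup{(b)} For $p\ge2$, $\big\|\log|(f^n)'|-nL(c)\big\|_{L^p(\mu)}\le C_p\sqrt n$.

\textup{(c)} For $T\ge1$, the set of $x$ such that $|(f^l)'(x)|<2^{l/4}/T$ for some $l\ge1$ has $\mu$-measure at most $CT^{-\alpha/2}$.
\end{proposition}
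\begin{proof}
For $z\in\bbC$ let $\psi_z(x)=\log|z-x|-G_c(z)$. By \eqref{holder_eq}, $\|\psi_z\|_{L^p(\mu)}\le C_p$ uniformly in $z$. Also $\cL^n\psi_z=2^{-n}\psi_{f^n(z)}$. Since $\chi-\mu(\chi)=\frac1{2\pi}\int\psi_z\,\Delta\chi(z)\,dm(z)$, we get (a).

For (b) we use Gordin's martingale decomposition. We have $\log|f'|-L=\psi_0$, and $u=\sum_{j\ge1}\cL^j\psi_0$ is bounded in $L^p(\mu)$. The function $v=\psi_0+u-u\circ f$ satisfies $\cL v=0$. Thus the functions $v\circ f^i$ are reverse martingale differences, and Burkholder's inequality gives (b).

For (c), fix $l$ and put $t=T^{-1/2}2^{-l/8}$. The probability that $\dist(x_l,P_l)<t$ is at most $Clt^\alpha$. If $y\in J_c$ and $\dist(y,P_l)\ge t$, then the $2^l$ inverse branches $g$ of $f^l$ on $D(y,t)$ have disjoint images in a bounded set, so $\sum|g'(y)|^2\le Ct^{-2}$. The proportion of those with $|g'(y)|>T2^{-l/4}$ is then at most $CT^{-1}2^{-l/4}$. Now sum over $l$.
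\end{proof}

We say that a fixed point $z$ of $f^n$ is \textit{shadowed} by a set $E$ if for some $x\in E$,
$$
|z_i-x_i|\le\frac1n\quad\text{and}\quad\frac12\le\Big|\frac{(f^l)'(z_i)}{(f^l)'(x_i)}\Big|\le2\qquad\text{for all }0\le i\le i+l\le n.
$$
The next proof follows the construction of periodic points from inverse branches, due to Lyubich \cite{Ly} and Briend and Duval \cite{BD}. See \cite{DDK} for a quantitative version for a single map.

\begin{proposition}\label{closing_prop}
For every $A\ge1$ there is $A'$ such that the following holds for large $n$. If $E\subset J_c$ and $\mu(E)\ge1-n^{-A'}$, then at least $(1-n^{-A})2^n$ distinct fixed points of $f^n$ are shadowed by $E$.
\end{proposition}
\begin{proof}
Let $A'$ be large and $t=n^{-A'/7}$. By Proposition~\ref{measure_prop}(b), after removing a set of measure at most $t^7$ we may assume that $|(f^n)'|\ge2^{n/2}$ on $E$. Take $O(t^{-2})$ disks $D_j$ of radius $t$ and functions $\chi_j\ge0$ supported in $D_j$, such that $\|\chi_j\|_{C^2}\le Ct^{-2}$ and $\sum\chi_j\le1$, with equality on $J_c$. Discard all $j$ with $\mu(D_j)<t^3$ or $\dist(D_j,P_n)<\sqrt t$. By \eqref{holder_eq}, the remaining ones satisfy $\sum\mu(\chi_j)\ge1-Ct-Cnt^{\alpha/2}$.

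Fix a remaining $j$. By Proposition~\ref{measure_prop}(a), the function $|\cL^n\chi_j-\mu(\chi_j)|+\cL^n\mathbf 1_{J_c\setminus E}$ has integral less than $t^6$. So it is at most $t^3$ at some $y\in D_j\cap J_c$, and
$$
\sum_{x\in E,\ f^n(x)=y}\chi_j(x)\ge2^n(\mu(\chi_j)-t^3).
$$
For each $x\in D_j$ in this sum, let $g$ be the inverse branch of $f^n$ on $D(y,\sqrt t)$ with $g(y)=x$. By the Koebe theorem, $g$ maps $D(y,3t)$ into $D(x,2^{-n/2})\Subset D(y,3t)$. Hence it has a fixed point $z$, with $\chi_j(z)\ge\chi_j(x)-t^3$. The maps $f^i\circ g$, $0\le i\le n$, are univalent and uniformly bounded. On $D(y,3t)$ they therefore have oscillation $O(\sqrt t)$ and distortion $1+O(\sqrt t)$, so $z$ is shadowed by $E$. Different points $x$ give different points $z$, since the branches have disjoint images. Thus the number of shadowed points is at least
$$
\sum_j\sum_{z\text{ shadowed}}\chi_j(z)\ge2^n\sum_j(\mu(\chi_j)-2t^3)\ge2^n(1-Ct-Cnt^{\alpha/2}),
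$$
which suffices if $A'$ is large.
\end{proof}

\subsection{Modifications of periodic orbits}

We equip $n$-periodic sequences $y=(y_i)$ of complex numbers with the supremum norm and put $F_c(y)_i=y_i^2+c-y_{i+1}$. The zeros of $F_c$ are the orbits of the fixed points of $f_c^n$. We call $y$ \textit{$Q$-expanding} if
$$
\sum_{l\ge1}|2y_i\cdot2y_{i+1}\cdots2y_{i+l-1}|^{-1}\le Q\qquad\text{for all }i.
$$

\begin{proposition}\label{newton_prop}
Let $y$ be $Q$-expanding. In the closed ball of radius $1/(4Q)$ about $y$ we have $\|y'-y''\|\le2Q\|F_c(y')-F_c(y'')\|$. If $\|F_c(y)\|<1/(8Q^2)$, then this ball contains a unique zero of $F_c$, which depends holomorphically on $c$.
\end{proposition}
\begin{proof}
We have $F_c(y+u)=F_c(y)+Tu+u^2$, where $(Tu)_i=2y_iu_i-u_{i+1}$. The inverse of $T$ is $(T^{-1}v)_i=\sum_{l\ge1}v_{i+l-1}/(2y_i\cdots2y_{i+l-1})$, so $\|T^{-1}\|\le Q$. Thus $u\mapsto T^{-1}(u^2)$ is $\frac12$-Lipschitz on $\|u\|\le1/(4Q)$, which gives the inequality. Under the last assumption, $u\mapsto-T^{-1}(F_c(y)+u^2)$ is a contraction of this ball into itself.
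\end{proof}

For a real harmonic function $H$ of the parameter, put $\mathcal J_cH=(2\partial^jH(c))_{j=1}^K\in\bbC^K$, where $\partial=\partial/\partial c$. Then $\mathcal J_c\log|\rho|$ is the vector of derivatives in (T3). Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\bbR^k$.

In the next statement, $\mathcal A$ is a horseshoe of almost full entropy, in the spirit of Katok's theorem. The branches $e_l$ are built as in the Averaging Lemma of \cite{FG2}. It is essential that $K$ does not depend on $\vartheta$.

\begin{proposition}\label{branches_prop}
Let $c_*\in\bbC$ and $k\in\bbN$. There are $K,m_0\in\bbN$, an $\bbR$-linear map $\Pi\colon\bbC^K\to\bbR^k$ and a disk $B$ with center $x_*$ that have the following property. For every $\vartheta>0$ there exist $p,q\in\bbN$, a neighborhood $\mathcal U$ of $c_*$, a set $\mathcal A$ of at least $2^{(1-\vartheta)p}$ inverse branches of $f_c^p$, and distinct inverse branches $e_0,\dots,e_k$ of $f_c^q$. All these branches are holomorphic in $(c,x)$ near the closure of $\mathcal U\times4B$ and take values in $B$, and for $c\in\mathcal U$:
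\begin{enumerate}
\item[(i)] $f_c^{m_0}(B)\supset J_c$;
\item[(ii)] $|g'|\le2^{-p/4}$ on $4B$ for all $g\in\mathcal A$;
\item[(iii)] if $1\le l\le k$ and $u,v$ are compositions of elements of $\mathcal A$, then the function
$$
H(c)=\log\big|(u\circ e_0\circ v)'(x_*)\big|-\log\big|(u\circ e_l\circ v)'(x_*)\big|
$$
satisfies $|q^{-1}\Pi(\mathcal J_cH)-\mathbf e_l|\le1/(2k)$.
\end{enumerate}
Here the primes denote derivatives in the dynamical variable.
\end{proposition}
\begin{proof}
Let $P$ be the forward orbit of the critical value of $f_{c_*}$. Choose repelling orbits $\mathcal O_0,\dots,\mathcal O_k$ of $f_{c_*}$ that avoid $P$ and have distinct periods $n_l\ge3$. Let $\rho_l(c)$ be their multipliers and $L_l=n_l^{-1}\log|\rho_l|$.

The germs $\rho_l^{-1}d\rho_l/dc$ are linearly independent. Indeed, the multiplier is a proper map, so any linear relation between them can be continued analytically to a parameter where a given $\rho_l$ vanishes. All other orbits are repelling there, and taking the residue shows that the $l$-th coefficient is zero. Hence, for large $K$, the vectors $\mathcal J_{c_*}L_l$ are linearly independent. Choose $\Pi$ with $\Pi\mathcal J_{c_*}(L_l-L_0)=\mathbf e_l$ for $1\le l\le k$.

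Take $x_*\in J_{c_*}\setminus P$. Its iterated preimages are dense in $J_{c_*}$. So if $B$ is small, then $5B$ avoids $c_*$ and $f_{c_*}(c_*)$, and for each $l$ some inverse branch maps $5B$ into a small linearizing neighborhood of $\mathcal O_l$. There is a compact set that contains $J_c$ for all $c$ near $c_*$ and contains no exceptional point of $f_{c_*}$. For large $m_0$ it is covered by $f_{c_*}^{m_0}(\frac12B)$, which gives (i) for $c$ near $c_*$. In particular, near every point of $J_{c_*}\setminus P$ there is an inverse branch of $f_{c_*}^{m_0}$ with values in $\frac12B$. We call it a \textit{return branch}.

We construct $\mathcal A$ for $c=c_*$. An inverse branch of $f^j$ on $5B$ yields two inverse branches of $f^{j+1}$, unless its image contains $c_*$. The latter happens for at most one branch for each $j$, and for none if $j\le1$. So $f^j$ has at least $2^{j-1}$ inverse branches on $5B$. Comparing areas, all but $O(2^{2j/3})$ of them satisfy $|g'|\le2^{-j/3}$ on $\frac92B$.

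Consider the measures $2^{-j}\sum\delta_{g(x_*)}$, with the sum over the branches that satisfy this bound. Any weak limit of them is nonzero and, by Brolin's theorem, bounded by $\mu_{c_*}$. It has no atoms, so its support contains a point outside the countable set $P$. Composing with a return branch at this point, we get, for infinitely many $j$, at least $\kappa2^j$ inverse branches of $f^{j+m_0}$ from $\frac92B$ to $\frac12B$ with derivatives $O(2^{-j/3})$. For a large such $j$ they form the required set $\mathcal A$, with $p=j+m_0$. They persist for $c$ near $c_*$.

For large $q$, define $e_l$ as the following inverse branch of total length $q$: enter the linearizing neighborhood of $\mathcal O_l$, follow the continuation of $\mathcal O_l$ backwards, and finish with a return branch. These branches are distinct. They are defined for $c$ in a neighborhood of $c_*$ that is independent of $q$, and there $\log|e_l'|=-qL_l(c)+O(1)$ on $B$. By the Koebe theorem, $u$ has uniformly bounded distortion on $B$. Therefore $H=q(L_l-L_0)+O(1)$ in this neighborhood, uniformly in $q,u,v$. The error is harmonic in $c$, so its derivatives are bounded on a smaller neighborhood. This gives (iii), if $\mathcal U$ is small and $q$ is large.
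\end{proof}

\subsection{Proof of Lemma~\ref{typical_lemma}}

Only $O(2^{n/2})$ fixed points of $f^n$ have period less than $n$. Since $A$ is arbitrary, it is enough to find $(1-Cn^{-A})2^n$ fixed points of $f^n$ satisfying (T1)--(T3). These conditions become weaker as $K$ grows. By compactness, we may thus restrict ourselves to parameters $c_0$ in a small neighborhood of a given $c_*$.

\smallskip\noindent\textit{Step 1: the constants.}
Take $A'$ from Proposition~\ref{closing_prop}. Put $Q=n^{A_1}$, where $A_1=A+3+8(A'+2)/\alpha$. Apply Proposition~\ref{branches_prop} with $k\ge2A/\delta$ and $\vartheta=\delta/(64(K+1)A_1)$. From now on, $c_0$ lies in a fixed compact neighborhood of $c_*$ inside $\mathcal U$. Put
$$
\varepsilon=Q^{-4K-4},\qquad\lambda=\big\lceil16(K+1)p^{-1}\log_2Q\big\rceil,\qquad M=2p\lambda+q\asymp\log n.
$$
Then $2^{-p\lambda/4}\le\varepsilon$ and $2^{-2\vartheta p\lambda}\ge\kappa n^{-\delta/2}$.

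The \textit{blocks} are the time intervals $I=[t,t+M]$, where $t=j(M+m_0)$ and $0\le j<\lfloor n/(M+m_0)\rfloor$. The \textit{type} of such a block is the number $l\in\{1,\dots,k\}$ congruent to $j$ modulo $k$. A \textit{word} for this block is a composition $u\circ e\circ v$, where $e\in\{e_0,e_l\}$ and each of $u,v$ is a composition of $\lambda$ elements of $\mathcal A$. An orbit $(z_i)$ \textit{follows} this word in $I$ if $z_{t+M}\in3B$ and $z_t=u\circ e\circ v(z_{t+M})$. It can follow at most one word, since different words have disjoint images.

\smallskip\noindent\textit{Step 2: good periodic points.}
Let $E$ be the set of all $x\in J_{c_0}$ such that
\begin{itemize}
\item $\big|\log|(f^n)'(x)|-nL(c_0)\big|\le\frac12n^{1/2+\delta}$;
\item $|(f^j)'(x_i)|\ge Q^{-1/4}2^{j/4}$ for all $0\le i\le n$ and $j\ge1$;
\item there are at least $n^{1-\delta}$ blocks of each type in which $x_{t+M}\in B$ and $x$ follows a word.
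\end{itemize}
By Proposition~\ref{measure_prop}, the first two conditions fail with probability $o(n^{-A'})$. For the third one, run the backward Markov chain. Given the orbit from time $t+M+m_0$ on, the block $[t,t+M]$ has the required property with probability at least $2^{-m_0-q-2\vartheta p\lambda}\ge\kappa n^{-\delta/2}$, by (i) and the bound on $\#\mathcal A$. There are at least $\kappa n/\log n$ blocks of each type. By Chernoff's bound, the third condition fails with probability at most $k\exp(-\kappa n^{1-\delta})$. So Proposition~\ref{closing_prop} applies to $E$.

Divide $3B\setminus2B$ into $\lceil n^{A+1}\rceil$ concentric annuli of equal width. One of them meets the orbits of at most $n^{-A}2^n$ fixed points of $f^n$. Let $B'$ be the disk bounded by its middle circle. We call a fixed point $z$ of $f^n$ \textit{good} if it is shadowed by $E$ and its orbit avoids this annulus. There are at least $(1-2n^{-A})2^n$ good points.

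A good point satisfies (T1). Splitting a time interval at the multiples of $n$, we also get
\begin{equation}\label{expansion_eq}
|(f^j)'(z_i)|\ge\tfrac14Q^{-1/2}2^{j/4}\qquad\text{for all }i,j\ge0.
\end{equation}
So its orbit is $Q$-expanding. Hence $|dz_i/dc|\le Q$ and $|z_i|^{-1}\le2Q$, and $|\sigma/\rho|\le2nQ^2$. This is (T2), once $K$ is increased at the end of the proof.

\smallskip\noindent\textit{Step 3: the cube of a good point.}
Call a block \textit{active} for a periodic point if its orbit follows a word there and is in $B'$ at time $t+M$. Fix a good point $z$. It has at least $n^{1-\delta}$ active blocks of each type. Let $u_I,v_I$ be the outer factors of its word in the active block $I$. By Proposition~\ref{newton_prop}, the orbit of $z$ continues to an orbit $z(c)$ for $|c-c_0|<1/(8Q^2)$ and moves by at most $1/(4Q)$. In the active blocks it is given by the same inverse branches.

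Let $\omega=(\omega_I)$ assign $0$ or $1$ to each active block. We define a periodic sequence $y^\omega(c)$ by changing $z(c)$ in each active block $I=[t,t+M]$. If $I$ has type $l$, we put there the backward orbit of $z_{t+M}(c)$ along $u_I\circ e_0\circ v_I$ when $\omega_I=0$, and along $u_I\circ e_l\circ v_I$ when $\omega_I=1$. This sequence fails to be an orbit only at the steps that enter active blocks. By (ii), applied to $u_I$,
$$
\|F_c(y^\omega(c))\|\le C\varepsilon.
$$

The sequence $y^\omega(c_0)$ is $Q$-expanding. Indeed, within one block, the product of the numbers $2y_i$ over any time interval is comparable to the same product for $z$. Along $v_I$ nothing has changed; along the middle factor there are $q$ terms, bounded above and below; along $u_I$ the Koebe theorem applies. So a product over $j$ consecutive times changes by a factor of at most $C^{j/M+2}$. Since $M\to\infty$, \eqref{expansion_eq} bounds the sums of the reciprocals by $CQ^{1/2}\le Q$.

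On the disk $D_0=D(c_0,Q^{-4})$, Cauchy's estimate gives $\|y^\omega(c)-y^\omega(c_0)\|\le CQ^{-2}$. Proposition~\ref{newton_prop}, applied to $y^\omega(c_0)$, now provides a periodic orbit $z^\omega(c)$, holomorphic in $D_0$, with
\begin{equation}\label{close_eq}
\|z^\omega(c)-y^\omega(c)\|\le CQ\varepsilon.
\end{equation}
We call the set of the fixed points $z^\omega=z^\omega_0(c_0)$ of $f^n$ the \textit{cube} of $z$.

Let $\rho^\omega=\prod2z_i^\omega$. Since $|y_i^\omega(c)|\ge\kappa/Q$, replacing $z^\omega$ by $y^\omega$ changes $\log|\rho^\omega|$ by $O(nQ^2\varepsilon)$. Let $H_I$ be the function in (iii) for $u_I$, $v_I$ and the type of $I$. Switching $\omega_I$ from $0$ to $1$ changes $\sum\log|2y_i^\omega|$ by $H_I+O(\varepsilon)$. This is because $|v_I(z_{t+M}(c))-v_I(x_*)|\le C\varepsilon$, while $\log|(u_I\circ e)'|$ is uniformly Lipschitz on $B$ by the Koebe theorem. Therefore the harmonic function
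$$
\log|\rho^\omega|-\log|\rho^0|-\sum_I\omega_IH_I
$$
is $O(nQ^2\varepsilon)$ on $D_0$, where $\rho^0$ corresponds to $\omega\equiv0$. Its derivatives of order at most $K$ at $c_0$ are $O(nQ^{2+4K}\varepsilon)=o(1)$. Thus
\begin{equation}\label{sum_eq}
q^{-1}\Pi\mathcal J_{c_0}\log|\rho^\omega|=q^{-1}\Pi\mathcal J_{c_0}\log|\rho^0|+\sum_I\omega_I\mathbf v_I+o(1),
\end{equation}
where $|\mathbf v_I-\mathbf e_l|\le1/(2k)$ for a block of type $l$.

\smallskip\noindent\textit{Step 4: disjoint cubes.}
Suppose that two orbit segments are $o(1)$-close throughout a block and both end in $3B$. If one of them follows a word, then so does the other. This is checked one letter at a time: there are finitely many letters $g$, and $g(4B)$ contains a neighborhood of $g(3B)$ of definite size.

The orbit of $z$ stays at distance at least $\kappa n^{-A-1}\gg Q\varepsilon$ from $\partial B'$. So by \eqref{close_eq}, the point $z^\omega$ has the same active blocks as $z$, and follows in them the words prescribed by $\omega$. In particular, the points $z^\omega$ are distinct.

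Suppose that the cubes of two good points $z$ and $\tilde z$ meet. Then $z$ and $\tilde z$ have the same active blocks and the same $u_I,v_I$. Their orbits are $O(Q\varepsilon)$-close outside the active blocks and at the right endpoints of these blocks. By Cauchy's estimate for the inverse branches, the orbit of $\tilde z$ is $O(Q\varepsilon)$-close to $y^\omega(c_0)$, where $\omega$ records the middle letters of $\tilde z$. By uniqueness in Proposition~\ref{newton_prop}, $\tilde z=z^\omega$. Consequently, a maximal family of pairwise disjoint cubes covers all good points.

\smallskip\noindent\textit{Step 5: anticoncentration.}
It remains to show that in each cube (T3) fails for a proportion $O(n^{-A})$ of the points. This is a Littlewood--Offord estimate of the type studied in \cite{Ha}. Choose $\omega$ uniformly at random. By \eqref{sum_eq}, if (T3) fails, then $\sum\omega_I\mathbf v_I$ lies in a fixed ball of radius $T=Cn^{1/2-\delta}\ge1$. Esseen's inequality \cite{Es} bounds the probability that a random vector in $\bbR^k$ lies in a ball of radius $T$ by $C_kT^k$ times the integral of the modulus of its characteristic function over $|\xi|\le1/T$. Any $k$ vectors $\mathbf v_I$, one of each type, satisfy $\sum(\xi\cdot\mathbf v_I)^2\ge|\xi|^2/4$. So the probability is at most
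$$
CT^k\int_{|\xi|\le1/T}\prod_I\Big|\cos\frac{\xi\cdot\mathbf v_I}2\Big|\,d\xi\le CT^k\int_{\bbR^k}e^{-\kappa n^{1-\delta}|\xi|^2}d\xi\le Cn^{-k\delta/2}.
$$
As $k\delta/2\ge A$, the lemma is proved.\qed

\section{Convergence of the rescaled potentials}\label{convergence_sec}

In this section we prove Lemma~\ref{convergence_lemma}. We assume that $|s|\le b^n$ and that $n$ is large. Put
$$
h=\frac{\sigma-s}\rho,\qquad w=n+\log\frac{C_0^n}{|\tau|}.
$$
By Lemma~\ref{tau_lemma}, over $D(0,4R)$ the function $w$ is superharmonic and
\begin{equation}\label{w_eq}
w\ge n,\qquad|\ell|\le Cw,\qquad w\le|\ell|+Cn.
\end{equation}

\subsection{Regular sheets}

A \textit{regular sheet} over a domain $\Sigma$ is a component of $\pi^{-1}(\Sigma)$ on which $\pi$ has degree one and $\rho$ has no zeros. We view functions on such a sheet as functions of $c\in\Sigma$.

Let $S(c)$ be the product of $\rho(1-\rho)$ over $\pi^{-1}(c)$, and let $\Sigma$ be simply connected. By the Riemann--Hurwitz formula, a component of $\pi^{-1}(\Sigma)$ of degree $d\ge2$ contains at least $d-1\ge d/2$ ramification points, and $\rho=1$ at these points. Hence \textit{the components that are not regular sheets have total degree at most twice the number of zeros of $S$ in $\Sigma$.}

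\begin{proposition}\label{zeros_prop}
Let $A\ge1$. For large $n$, every disk $D$ of radius at least $n^{-A}$ with $2D\subset D(0,4R)$ contains at most $C2^n(\sup_{2D}G+n^{-A})$ zeros of $S$.
\end{proposition}
\begin{proof}
The polynomial $S$ has degree $nN$, and its leading coefficient has modulus $4^{nN}$. So the normalized measure on its zeros has potential $U=\frac1n\E\log|\rho(1-\rho)|-\log4$. We have
$$
\log|\rho(1-\rho)|\le2\log^+|\rho|+\min(1,1/|\rho|).
$$
By \eqref{GOV_eq} and (T1) in Lemma~\ref{typical_lemma}, it follows that $U\le n^{-3A/\beta}$ on $\M$. Theorem~\ref{thmB} gives $\|U-G\|_{L^1(2D)}\le Cn^{-3A}$. Now integrate $\Delta U$ against a standard bump function that equals $1$ on $D$ and is supported in $2D$.
\end{proof}

\begin{proposition}\label{sheet_prop}
There is $\kappa_0=\kappa_0(b)\in(0,1/4)$ with the following property. Fix $A,\delta,K$, and let $a\in\DD$, $n^{-A}\le r\le1$ and $D=D(a,\kappa_0r)$. If $n$ is large, then on every regular sheet over $D(a,r)$ that is $(\delta,K)$-typical at $a$,
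$$
|\rho|\ge(1+b/2)^n\ \text{ on }2D\qquad\text{and}\qquad\langle\ell^2\rangle_D\le C\log^2n.
$$
In particular, on $2D$ the difference $h-\sigma/\rho$ is exponentially small and $\ell=\log|h|+O(1)$.
\end{proposition}
\begin{proof}
The function $\log(C_0^n/|\rho|)$ is nonnegative and harmonic on $D(a,r)$, and it is at most $n\log C_0$ at $a$. Hence $|\sigma/\rho|\le Cn/r$ on $D(a,r/2)$, with an absolute constant $C$. Since $b<1+b/2<2$, this and (T1) give the bound for $|\rho|$ if $\kappa_0$ is small. The last assertion follows.

Thus $|h|\le n^C$ on $2D$. By (T3) and Cauchy's estimates, $|h|\ge n^{-C}$ at some point of $D$. Now apply \eqref{harnack_eq} to $\log(n^C/|h|)$ on $2D$.
\end{proof}

\subsection{Exceptional orbits}

The next proposition already gives the upper bound $O((\log n)/n)$ for the speed of convergence.

\begin{proposition}\label{integrability_prop}
There are Borel sets $\mathcal E_n\subset\mathcal C_n$ such that
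$$
\int_\DD\E\big(|\ell|\,\mathbf 1_{\mathcal E_n}\big)\,dm\le C,\qquad\int_\DD\E\big(\ell^2\,\mathbf 1_{\mathcal C_n\setminus\mathcal E_n}\big)\,dm\le C\log^2n.
$$
\end{proposition}
\begin{proof}
For each $a\in\DD$ we find a disk $D_a$ of radius at most $1$ centered at $a$, and an exceptional set $\mathcal B_a\subset\pi^{-1}(D_a)$, such that
\begin{equation}\label{local_eq}
\big\langle\E(w\mathbf 1_{\mathcal B_a})\big\rangle_{D_a}\le1,\qquad\big\langle\E(\ell^2\mathbf 1_{\mathcal C_n\setminus\mathcal B_a})\big\rangle_{D_a}\le C\log^2n.
\end{equation}
By the Vitali lemma, $\DD$ is covered by finitely many disks $D_a$ of bounded total area. In view of \eqref{w_eq}, the union of the corresponding sets $\mathcal B_a$ can serve as $\mathcal E_n$.

Put $\varepsilon=n^{-6/\gamma}$, where $\gamma$ is the same as in Proposition~\ref{nonflat_prop}.

\smallskip\noindent\textit{Case 1: $G(a)\ge\varepsilon/2$.}
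By \eqref{koebe_eq}, $\dist(a,\M)\ge\kappa\varepsilon^2$, so all components over $D(a,\varepsilon^4)$ are regular sheets. Let $D_a=D(a,\kappa_0\varepsilon^4)$. We claim that on every sheet
\begin{equation}\label{crude_eq}
\langle w\rangle_{D_a}\le n^{A_2},
\end{equation}
where $A_2$ is a constant.

Follow the external ray from $a$ outwards to the first point with $|c|\ge R$. There $w\le Cn$ on all sheets, by Lemma~\ref{tau_lemma}. By \eqref{koebe_eq}, this arc has length $O(\log n)$ in the metric $|dc|/\dist(c,\M)$. So it is covered by a chain of $O(\log n)$ disks $D$ with $4D\subset D(0,4R)\setminus\M$, in which consecutive disks intersect and have comparable radii. Adding $O(\log n)$ shrinking disks centered at $a$, we make the chain end with $D_a$. Continue the sheet along the chain. By \eqref{harnack_eq}, the mean of $w$ over the outermost disk is at most $Cn$, and it grows by at most a constant factor from each disk to the next. This proves \eqref{crude_eq}.

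For the rest of the proof, ``typical'' refers to Lemma~\ref{typical_lemma} with $\delta=1/6$ and $A=A_2+6/\gamma$. Let $\mathcal B_a$ consist of the sheets that are not typical at $a$. By \eqref{crude_eq},
\begin{equation}\label{anchor_eq}
\big\langle\E(w\mathbf 1_{\mathcal B_a})\big\rangle_{D_a}\le\varepsilon.
\end{equation}
Together with Proposition~\ref{sheet_prop}, this gives \eqref{local_eq}. We also note that $\langle w\rangle_{D_a}\le Cn$ on each typical sheet, by \eqref{w_eq}.

\smallskip\noindent\textit{Case 2: $G(a)<\varepsilon/2$.}
Take $r,a',\eta$ as in \eqref{exit_eq}. We join $a$ to $a'$ by a lens-shaped domain. Use the affine coordinate in which $D(a,(1+\eta)r)$ is the unit disk, $a=0$ and $a'=1/(1+\eta)$. Put $\theta=1-\gamma/2$ and define a univalent self-map $\psi$ of the unit disk by
$$
\frac{1+\psi(x)}{1-\psi(x)}=\Big(\frac{1+x}{1-x}\Big)^\theta.
$$
The point $x'=\psi^{-1}(a')$ satisfies $1-x'\asymp\eta^{1/\theta}$ and $(1-x')\psi'(x')\asymp\eta$. Let $t=(1+x')/2$ and $\Sigma=\psi(D(0,t))$. The map $\zeta\mapsto(1+\zeta)/(1-\zeta)$ sends $\Sigma$ into the truncated sector
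$$
\{z:\ |\arg z|<\theta\pi/2,\ \kappa\eta<|z|<C/\eta\}.
$$
Hence $\Sigma$ is covered by $O(\log n)$ hyperbolic disks of a small fixed radius, whose Euclidean radii are at least $\kappa\eta$.

In the original coordinate, these disks have radii at least $\varepsilon^4$, and $G\le2\varepsilon$ on their doubles. By Proposition~\ref{zeros_prop}, $S$ has at most $C\varepsilon2^n\log n$ zeros in $\Sigma$. Let $\mathcal B$ be the union of all components of $\pi^{-1}(\Sigma)$, except the regular sheets that are typical at $a$. Then $\mathcal B$ has total degree at most $C\varepsilon2^n\log n$. The function $W=\E(w\mathbf 1_{\mathcal B})$ is nonnegative on $\Sigma$. It is superharmonic, since the product of $\tau$ over the fibers of $\mathcal B$ is holomorphic.

By \eqref{exit_eq} and the Koebe theorem, $D(a',\varepsilon^4)\subset\Sigma$, and the $\psi$-preimages $x$ of the points of this disk satisfy $t-|x|\ge\kappa\eta^{1/\theta}$. Case~1 applies to $a'$. The sheets of $\mathcal B$ over $D_{a'}$ that are typical at $a'$ have $\langle w\rangle_{D_{a'}}\le Cn$, and the others are controlled by \eqref{anchor_eq}. Therefore
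$$
\langle W\rangle_{D_{a'}}\le\frac{Cn\cdot\varepsilon2^n\log n}N+\varepsilon\le C\varepsilon n^2\log n.
$$
Choose $r_1\le1$ with $r_1\asymp r$ and $D(a,r_1)\subset\psi(D(0,t/2))$, and put $D_a=D(a,\kappa_0r_1)$. Apply \eqref{harnack_eq} to $W\circ\psi$ on $D(0,t)$. Since $(1-\gamma)/\theta\le1-\gamma/2$, we get
$$
\langle W\rangle_{D_a}\le C\eta^{-1/\theta}\varepsilon n^2\log n\le C\varepsilon^{\gamma/2}n^2\log n=\frac{C\log n}n\le1.
$$
This is the first inequality in \eqref{local_eq}, with $\mathcal B_a=\mathcal B\cap\pi^{-1}(D_a)$. The second one follows from Proposition~\ref{sheet_prop}.
\end{proof}

\subsection{The size of the logarithmic derivative}

\begin{proposition}\label{measure_conv_prop}
As $n\to\infty$,
$$
\int_\DD\E\min\Big(1,\Big|\frac\ell{\log n}-1+\frac12\mathbf 1_\M\Big|\Big)\,dm\to0.
$$
\end{proposition}
\begin{proof}
Fix $0<\delta<1/6$, take $K$ from Lemma~\ref{typical_lemma} with $A=1$, and put $r=n^{-\delta/K}$. Fix $a\in\DD$ that either lies outside $\M$ or is a Lebesgue density point of $\M$. Constants may now depend on $a$ and $\delta$.

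We claim that there are $(1-o(1))N$ regular sheets over $D(a,r)$ that are typical at $a$. This is clear if $a\notin\M$. Let $a$ be a density point and $G^*(t)=\sup_{D(a,t)}G$. Since $G$ is subharmonic and vanishes on $\M$,
$$
G^*(t)\le\frac{m(D(a,2t)\setminus\M)}{\pi t^2}\,G^*(2t).
$$
The fraction tends to zero with $t$, so $G^*(t)=O(t^j)$ for every $j$. In particular, $G\le n^{-2}$ on $D(a,2r)$ for large $n$. By Proposition~\ref{zeros_prop}, $S$ has $o(N)$ zeros in $D(a,r)$, and the claim follows.

Let $D=D(a,\kappa_0r)$. On each of these sheets consider the function
$$
F=\log|\rho|-nL\ \text{ if }a\notin\M,\qquad F=\log|\rho|-n\log2\ \text{ if }a\in\M.
$$
It is harmonic on $2D$, and $|F|\le Cn$ there by Proposition~\ref{sheet_prop}. Moreover, $|F(c)|\le2n^{1/2+\delta}$ whenever the sheet is typical at $c$. Apply Lemma~\ref{typical_lemma} at each $c\in2D$ and integrate. We find that the average of $\langle|F|\rangle_{2D}$ over our sheets is at most $Cn^{1/2+\delta}$. So all but $o(N)$ of them satisfy $\langle|F|\rangle_{2D}\le n^{1/2+2\delta}$, and hence
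$$
|\nabla F|\le Cn^{1/2+3\delta}=o(n)\qquad\text{on }D.
$$
We consider only these sheets.

If $a\notin\M$, then $\sigma/\rho=n(\partial G(a)+o(1))$ at $a$, and $\partial G(a)\ne0$. Thus $\ell=\log n+O(1)$ at $a$. By dominated convergence, the integral over $\DD\setminus\M$ tends to zero.

If $a\in\M$, then $|h|\le Cn^{1/2+3\delta}$ on $D$. On the other hand, (T3) and Cauchy's estimates give
$$
\sup_{\frac12D}|h|\ge\kappa r^Kn^{1/2-\delta}=\kappa n^{1/2-2\delta}.
$$
Applying \eqref{harnack_eq} to $\log(Cn^{1/2+3\delta}/|h|)$ on $D$, we obtain
$$
\big\langle|\ell-\tfrac12\log n|\big\rangle_{\frac12D}\le C_1\delta\log n+O(1),
$$
where $C_1$ is an absolute constant.

Let $\Theta_n=\E\min(1,|\ell/\log n-\frac12|)$. We have shown that $\limsup\langle\Theta_n\rangle_{D(a,\kappa_0r/2)}\le C_1\delta$ for almost every $a\in\M$. Let $k_n$ be the normalized indicator function of $D(0,\kappa_0r/2)$. Integrating over $a\in\M$ and using $0\le\Theta_n\le1$, we get
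$$
\limsup_{n\to\infty}\int\Theta_n\cdot(\mathbf 1_\M*k_n)\,dm\le C_1\delta\,m(\M).
$$
Since $\mathbf 1_\M*k_n\to\mathbf 1_\M$ in $L^1$ and $\delta$ is arbitrary, $\int_\M\Theta_n\,dm\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{convergence_lemma}]
Let $X=|\ell/\log n-1+\frac12\mathbf 1_\M|$. For every $T\ge1$,
$$
X\le T\min(1,X)+X\mathbf 1_{\{X>T\}},
$$
and $X\le2|\ell|/\log n$ wherever $X>2$. So for $T\ge2$, Propositions~\ref{integrability_prop} and~\ref{measure_conv_prop} give
$$
\int_\DD\E X\,dm\le T\cdot o(1)+\frac C{\log n}+\frac CT.
$$
Letting first $n$ and then $T$ tend to infinity completes the proof.
\end{proof}

\end{document}
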